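# Deautonomization of Self-Duality and Elliptic Weyl Groups for $q$-Painlevé Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bershtein, Gavrylenko, Marshakov and Semenyakin showed that the dimer partition function of an autonomous $q$-Painlevé system is self-dual and invariant under an elliptic Weyl group. They asked for a non-autonomous version. We give one for every Painlevé pointed polygon, with the spectral and dynamical variables quantized by independent parameters $q_1,q_2$. The partition function deforms uniquely to a self-dual $2\times2$ linear system. The elliptic Weyl group preserves this system up to gauge, and its two lattices shift the root variables by powers of $q_1$ and of $q_2$. This also gives Lax representations of the quantum $q$-Painlevé equations of all types, including $E_7^{(1)}$ and $E_8^{(1)}$.

## 1. Introduction

The results below can be read from two sides.

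The first is the cluster theory of $q$-Painlevé equations. In [BGMS24] each of these equations is obtained from a reduced Goncharov–Kenyon system, labeled by a Painlevé pointed polygon. In the autonomous case $q=1$, the partition function is shown there to be self-dual:
$$\mathcal Z=f(\lambda,\mu)-f(\lambda',\mu').\tag{1.1}$$
Here $\lambda,\mu$ are spectral variables and $\lambda',\mu'$ are dynamical ones. (These are called $\lambda_d,\mu_d$ there. We absorb the Weyl group element of [BGMS24, Th. 4.6] into them.) As a consequence, the elliptic Weyl group $W\ltimes(P\oplus P)$ preserves $\mathcal Z$ [BGMS24, Th. 4.17]. For $q\ne1$ there is no invariant Hamiltonian $f$. Remark 4.19 of that paper asks for an analog of the action in this case and suggests quantizing $\lambda,\mu$.

The second is isomonodromy. The Painlevé equations have been quantized by quantum cluster mutations [BGM18, MY21], and one wants linear problems that the quantum dynamics preserves.

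One construction answers both questions. Let
$$\mu\lambda=q_1\lambda\mu,\qquad \mu'\lambda'=q_2\lambda'\mu',\qquad r_j=q_j^{1/2},$$
with primed and unprimed variables commuting. We replace (1.1) by the system
$$(r_2\mu-r_1\mu')\,\xi=(r_1\lambda-r_2\lambda')\,\eta,\qquad Z_1\xi+Z_2\eta=0,\tag{1.2}$$
where $Z_1,Z_2$ are Laurent polynomials. The first equation is the same for all polygons.

**Theorem.** *Let $N$ be any Painlevé pointed polygon. Assume that $q=q_1q_2$ and that the parameters are otherwise generic; $q_2=1$ is allowed.*

*(a) Up to a constant factor and modulo the first equation, there is a unique second equation in (1.2) that is bounded by $N$ and stays polynomial under mutations. The system is covariant under all mutations and symmetric under $(\lambda,\mu,q_1)\leftrightarrow(\lambda',\mu',q_2)$. Its autonomous limit is (1.1).*

*(b) Any quantum Painlevé translation of $(\lambda',\mu')$, accompanied by a $q_1$-shift of the parameters, changes the system by a gauge transformation.*

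*(c) The elliptic Weyl group acts on the parameters and, up to conjugation, on the four variables. It preserves the system up to gauge.*

The precise statements are Theorems 4.2, 4.3 and 4.4. The case $q_2=1$ is the deautonomization asked for in [BGMS24], and the general case also quantizes the dynamics. The proofs treat all polygons at once, with or without reduction.

The closest earlier work is the following.

- Nagoya and Yamada [NY12] found quantum Lax equations for the *differential* Painlevé equations. These consist of a difference of two Hamiltonians and a correction with a pole on the diagonal. System (1.2) is a $q$-difference counterpart.
- For quantum $q$-Painlevé VI, a Lax form is due to Hasegawa [Has12]; see also [A+23]. For linear problems of type $E_8^{(1)}$ with commuting dynamical variables, see [Yam10, Nob26].
- Moriyama and Yamada [MY21] constructed quantum Weyl group actions and invariant quantum curves, with one quantization parameter.
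- Rains [Rai16, Rai19] interpreted isomonodromy as twisting by line bundles on noncommutative surfaces, an idea that we use. He also constructed derived equivalences between noncommutative deformations of rational elliptic surfaces. We expect (1.2) to describe the kernel of one of them, but we neither prove nor use this.

What is new here is the presentation (1.2), its characterization by mutations, and the identification of its symmetries with quantum cluster transformations.

**Plan of the paper.** Section 2 recalls polygons, mutations and the associated elliptic surface. In Section 3 we quantize the ideal of the diagonal, which gives the first equation in (1.2). Section 4 proves the Theorem, and Section 5 contains an example.

## 2. Painlevé polygons and elliptic surfaces

### 2.1. Charts and mutations

A *Painlevé pointed polygon* $N$ is a convex lattice polygon with primitive vertices and with the origin inside. Each side $E$ has lattice length $d_Eh_E$, where $d_E$ is an integer and $h_E$ is the lattice distance from the origin. List the primitive counterclockwise directions of the sides as $m_1,\dots,m_n$, repeating that of $E$ exactly $d_E$ times, and put $h_i=h_E$. Then $\sum h_im_i=0$. For a primitive covector $\rho$ put $h_\rho=-\min_N\rho$.

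Let $A(q)$ be the quantum torus $\mu\lambda=q\lambda\mu$, with $r=q^{1/2}$ and basis $e_{(a,b)}=r^{ab}\lambda^a\mu^b$. The zigzag variables are $z_i=c_ie_{m_i}$, where the $c_i$ are parameters. We fix logarithms of all parameters, so that fractional powers make sense.

A *chart* consists of $N$, $c$ and $(\lambda,\mu)$. Charts are changed by $SL(2,\mathbb Z)$, by rescalings of $\lambda,\mu$ that keep the $z_i$ fixed, and by mutations. In coordinates with $m_k=(1,0)$, the mutation at $k$ is
$$\begin{gathered}\tilde\lambda=\lambda,\qquad \tilde\mu=\mu(1+c_k\lambda/r)^{-1},\qquad \tilde m_k=-m_k,\qquad \tilde c_k=c_k^{-1},\\ \tilde m_i=m_i+n_im_k,\qquad \tilde c_i=c_ic_k^{n_i},\qquad n_i=\max(0,\det(m_k,m_i))\quad(i\ne k).\end{gathered}\tag{2.1}$$
On the $z_i$ this is the Fock–Goncharov quantum mutation. Put
$$\Pi=\mathbb Z^n/\{(\det(m_i,m))_i: m\in\mathbb Z^2\},\qquad \deg\ell=\sum h_i\ell_i .$$
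The class $\alpha\in\Pi\otimes\mathbb C$ of $\log c$ determines $c$ up to rescaling, so it encodes the root variables. Mutations act on $\Pi$ by the same linear formulas as on $\log c$.

A *loop* is a sequence of changes of chart, followed by a relabeling, that restores the $m_i$. We use two facts from [BGMS24, Th. 4.2, 4.3, 4.9 and Lemma 4.8].

- The Painlevé symmetry group $W^{\rm ae}$ is realized by loops. Its translations form a normal abelian subgroup $P$.
- Suppose that the variables commute and $\deg\alpha=0$. Then there is a Laurent polynomial $f$ with Newton polygon $N$ that stays Laurent under each mutation. Its restriction to a side is a monomial times $\prod(1+z_i)^{h_i}$, the product being over that side. Elements of $P$ fix $\alpha$ and $f$.

### 2.2. The elliptic surface

In this subsection the variables commute, and $c=c^0$ is generic subject to $\deg\alpha=0$. Take a smooth toric compactification of $\mathbb T=(\mathbb C^*)^2$ whose fan contains the coordinate rays and the inner normals of $N$. Blow up the boundary points $1+z_i=0$. This gives a surface $Y$ with exceptional curves $E_i$ and an anticanonical cycle $D=\sum D_\rho$. Up to blow-ups of nodes of $D$, the pair $(Y,D)$ does not depend on the chart [GHK15, Miz24]. Put $U=Y\setminus D$ and $F=\sum h_\rho D_\rho$.

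**Lemma 2.1.** *(a) The function $f$ is an elliptic fibration $Y\to\mathbb P^1$ with a section, and its fiber at infinity is $F$. The relatively minimal model $b:Y\to Y_0$ contracts only components of $D$. We have $F=b^*D_0$, where $D_0$ is a reduced anticanonical cycle. All other fibers are reduced and irreducible.*

*(b) Each $T\in P$ is an automorphism of $Y_0$ that translates the fibers by a class $\beta(T)\in\Pi$ of degree zero. It acts on $\Pi$ by $x\mapsto x+(\deg x)\beta(T)$. The map $\beta$ is a $W^{\rm ae}$-equivariant homomorphism.*

*Proof.* (a) The polar divisor of $f$ is $F$. As a section of $\mathcal O(F)$, $f$ has no zeros on $D$, so $f$ is a morphism. The vertices of $N$ are primitive, so the $h_\rho$ are coprime and the fibers are connected. They have genus one because $D\cdot F=0$. Any $(-1)$-curve meets $D$, so a vertical one is a component of $D$. Hence $Y_0$ has a non-multiple fiber of type $I_d$ at infinity, and its $(-1)$-curves are sections.

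Let $C$ be a component of another fiber. The side polynomials of its equation give $\prod c_i^{C\cdot E_i}=1$. By genericity $C$ is numerically proportional to $F$, so the fiber is irreducible. It is reduced because there is a section.

(b) We have $\operatorname{Pic}U=\Pi$, with generators $E_i$. This is also the Picard group of the generic fiber. For $m_k=(1,0)$, the divisor of $1+z_k$ on $U$ is $E_k+\tilde E_k-\sum n_iE_i$. So mutations act on $\operatorname{Pic}U$ as in (2.1). Since $T$ preserves $f$ and $d\log\lambda\wedge d\log\mu$, it is a translation of the generic fiber, and it extends to $Y_0$. The formula for its action follows. It determines $\beta(T)$ because $\deg$ is surjective, which gives the last claim. ∎

Let $Y^\circ$ be $Y_0$ without the nodes of $D_0$; it is also an open subset of $Y$. From now on $Y$ is obtained from $Y_0$ by blowing up nodes for as long as the new component has multiplicity at most $H$ in $F$. Then $P$ acts on $Y$. For large $H$, this one surface serves for all of the finitely many charts in any argument below.

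## 3. Quantization of the diagonal

### 3.1. The module $I$

Let $R=A(q_1)\otimes A(q_2)$, and let $\mathbb K_j$ be the skew field of fractions of $A(q_j)$. We assume
$$\sum h_i\log c_i=\log q_1+\log q_2.\tag{3.1}$$
The parameters are *generic* if they satisfy no other algebraic relation over $\mathbb Q$, except that one of the $q_j$ may equal $1$. Put
$$u=r_1\lambda-r_2\lambda',\qquad v=r_2\mu-r_1\mu',\qquad I=(R\xi\oplus R\eta)/R(v\xi-u\eta).\tag{3.2}$$
The identity
$$v\,(r_1r_2\lambda-\lambda')-u\,(\mu-r_1r_2\mu')=r_1(q_1q_2-1)\lambda\mu$$
shows that $I$ is projective of rank one. So it embeds in $\operatorname{Frac}(R)\otimes I$, where we put $\omega=u^{-1}\xi$ and $\bar\omega=v^{-1}\eta$. Then
$$\omega=u^{-1}v^{-1}uv\,\bar\omega.\tag{3.3}$$

We apply each change of chart to both pairs of variables at once. A rescaling multiplies $\xi,\eta$ by the same factors as $\lambda,\mu$. All other changes are compositions of the following two moves and their inverses.

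**Lemma 3.1.** *The relation $v\xi=u\eta$ is preserved by*
$$\begin{aligned}&(\lambda,\mu)\mapsto(\mu,\lambda^{-1}),&&(\xi,\eta)\mapsto(\eta,\,-r_1r_2(\lambda\lambda')^{-1}\xi);\\ &(\lambda,\mu)\mapsto(\lambda,\,\mu(a_0+a_1\lambda/r_1)),&&(\xi,\eta)\mapsto(\xi,\ a_0\eta+a_1r_2(\mu\xi+\lambda'\eta)).\end{aligned}$$
*Here $(\lambda',\mu')$ are transformed in the same way, with $r_2$ in place of $r_1$.*

*Proof.* For the first move, $\tilde v=-(\lambda\lambda')^{-1}u$ and $\tilde u(\lambda\lambda')^{-1}=(r_1r_2\lambda\lambda')^{-1}v$. For the second, $\tilde u=u$ and $\tilde v=a_0v+a_1r_1r_2(\lambda\mu-\lambda'\mu')$, while
$$u(\mu\xi+\lambda'\eta)=(u\mu+\lambda'v)\xi=r_1(\lambda\mu-\lambda'\mu')\xi.\qquad∎$$

Thus every chart has its own module $\tilde I\subset\operatorname{Frac}(R)\otimes I$. All of them generate the same module over $\mathbb K_1\otimes\mathbb K_2$. To reach a chart we fix any word in these moves; the choice will not matter.

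**Remark.** These formulas are Fox derivatives of Kontsevich's noncommutative mutations [Kon11]. For $q_2=1$, the module $I$ is a family of rank one projective modules over a quantum torus, of the kind studied in [BRT13].

### 3.2. Sheaves of algebras

Let $\Lambda=\mathbb C[[\hbar]]$. We embed the field of generic parameters in $\mathbb C((\hbar))$ by
$$q_j=e^{\epsilon_j\hbar},\qquad c_i=c_i^0e^{\gamma_i\hbar},\qquad \epsilon_1+\epsilon_2\neq0,\tag{3.4}$$
with suitable $\epsilon_j,\gamma_i$. The *limit* of an object is its reduction modulo $\hbar$. A subscript $\Lambda$ denotes the uncompleted version of an algebra or module over $\Lambda$.

A *deformation* of a coherent sheaf $G$ is an $\hbar$-adically complete, $\hbar$-torsion-free sheaf $\mathcal G$ with limit $G$. The following standard facts are proved by induction on the order in $\hbar$; see [KS12] for the general theory.

- **(D1)** If $H^0(G)=0$, then $H^0(\mathcal G)=0$. If $H^1(G)=0$, then $H^1(\mathcal G)=0$ and all sections of $G$ lift.
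- **(D2)** If $G$ is a line bundle on a smooth variety, then a section of $\mathcal G$ on a dense open set extends everywhere as soon as it extends at the generic points of all divisors.
- **(D3)** If $\operatorname{Ext}^1(G,G)=0$, then any two deformations of $G$ that are modules over the same deformation of $\mathcal O$ are isomorphic.

We now quantize $Y$. Away from the $E_i$, we localize and complete the quantum affine toric charts. Near $E_i$, take $m_i=(1,0)$ and $w=(1+c_i\lambda/r)\mu^{-1}$. Use the two algebras generated by $\lambda,w^{-1}$ and by $\mu,w$. On overlaps these sheaves have the same stalks at generic points of curves. By (D2) they glue to a deformation $\mathcal A(q,c)$ of $\mathcal O_Y$. All stalks are understood to be completed.

**Lemma 3.2.** *The sheaf $\mathcal A$ does not depend on the chart.*

*Proof.* It suffices to compare stalks at the generic point of a curve $C$ before and after (2.1). Both are complete and have the same limit, so one inclusion is enough. For $E_k$ and $\tilde E_k$ it holds by definition.

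For any other $C$, consider the image of its generic point in the toric surface. There, either $1+c_k\lambda$ or $1+(c_k\lambda)^{-1}$ is a unit. So, up to a monomial change, the mutation multiplies monomials by units of the toric local ring. This settles the case $C\ne E_i$. If $C=E_i$, then $\tilde z_i$ is $z_i$ times a unit that equals $1$ on the toric boundary. Hence the new element $w$ is also regular. ∎

Let $\Theta=\sum n_\rho D_\rho+\sum\ell_iE_i$. Define a locally principal right $\mathcal A$-module $\mathcal A(\Theta)$ inside the generic stalk as follows. It is generated by $\mu^{-\ell_i}w^{n_\rho-\ell_i}$ on the first chart near $E_i$, by $\mu^{-\ell_i}$ on the second, and by monomials with the prescribed poles elsewhere. Since $\mu^{-1}\lambda\mu=q^{-1}\lambda$, for any left $\mathcal A(q,c)$-module $\mathcal G$,
$$\mathcal G(\Theta):=\mathcal A(\Theta)\otimes_{\mathcal A}\mathcal G\quad\text{is a module over }\mathcal A(q,cq^{-\ell}).\tag{3.5}$$
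It coincides with $\mathcal G$ over $\mathbb T$.

On $Y\times Y$ put $\mathcal R=\mathcal A(q_1,c)\boxtimes\mathcal A(q_2,c)$, with generic stalk $\mathcal K$. We write $\Theta\boxtimes\Theta'$ for $\Theta\times Y+Y\times\Theta'$.

### 3.3. The sheaf $\mathcal I$

We identify the limit of $\mathcal K\otimes I$ with $\mathbb C(Y\times Y)$ by $\xi\mapsto\lambda-\lambda'$ and $\eta\mapsto\mu-\mu'$. This is compatible with Lemma 3.1, and $\omega,\bar\omega$ have limit $1$.

**Proposition 3.3.** *There is an $\mathcal R$-submodule $\mathcal I\subset\mathcal K\otimes I$, independent of the chart, that deforms the ideal $I_\Delta$ of the diagonal. It has the following properties.*

*(a) It is generated by $\omega$ off the closure of $\{\lambda=\lambda'\}$, and by $\bar\omega$ off the closure of $\{\mu=\mu'\}$.*

*(b) If $\lambda,\mu$ are local coordinates at $z$, then $\mathcal I$ has presentation (3.2) near $(z,z)$.*

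*(c) A section over $\mathbb T\times\mathbb T$ with poles of finite order along the toric divisors lies in $I_\Lambda$.*

*Proof.* **Step 1.** Call a prime divisor $\Gamma$ *split* if it is $C\times Y$ or $Y\times C$. Put $\mathcal I_\Gamma=\mathcal R_\Gamma\omega$ for split $\Gamma$, and $\mathcal I_\Gamma=\mathcal R_\Gamma\xi+\mathcal R_\Gamma\eta$ otherwise. A section of $\mathcal I$ over an open set $V$ is an element lying in $\mathcal I_\Gamma$ for all $\Gamma$ that meet $V$.

For non-split $\Gamma$, the moves of Lemma 3.1 are invertible over $\mathcal R_\Gamma$. So $\mathcal I_\Gamma$ is independent of the chart.

For split $\Gamma$, the second move fixes $\omega$, and the first replaces it by $(r_1\mu-r_2\mu')^{-1}v\bar\omega$. Consider the toric local ring at the generic point of the image of $\Gamma$ in the product of toric surfaces. It lies in $\mathcal R_\Gamma$ and is normalized by monomials. Each of $u$, $v$ and $r_1\mu-r_2\mu'$ is a monomial times a unit of this ring. The monomials cancel in the expression above and in (3.3). So $\omega$, $\bar\omega$ and the new $\omega$ differ by units. This proves independence of the chart and, by (D2), property (a).

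**Step 2.** The limit of any section vanishes on $\Delta$. Otherwise some section $\sigma$ with limit $1$ would generate $\mathcal I$ near the generic point of $\Delta$. Then $\xi=(u+\hbar x)\sigma$ and $\eta=(v+\hbar y)\sigma$ with $x,y$ regular. The relation $v\xi=u\eta$ would force the limit of $\hbar^{-1}[v,u]$ to vanish on $\Delta$. But on $\Delta$ this limit is $(\epsilon_1+\epsilon_2)\lambda\mu\neq0$.

**Step 3.** Every point of $Y$ has two local coordinates, each of which is the $\lambda$ of some chart. The corresponding elements $\xi$ are local sections of $\mathcal I$, and their limits generate $I_\Delta$.

Moreover, the functions $\lambda$ of the various charts, viewed as maps to $\mathbb P^1$, separate points. For points with different images in the toric surface, this follows from the separation lemma for cones. For two points of $E_i$, use the mutated chart. So off $\Delta$ some $\omega$ is a local generator.

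Hence $\mathcal I$ deforms $I_\Delta$. Property (b) follows because the limit of (3.2) is the Koszul presentation.

**Step 4.** For (c), suppose the poles along the eight coordinate divisors have order at most $k$. The limit of the section is a Laurent polynomial with exponents in $[-k,k]^4$ that vanishes on $\Delta$. It is a combination of monomial multiples of $\lambda-\lambda'$ and $\mu-\mu'$ with exponents in the same box. The corresponding multiples of $\xi,\eta$ are finite in number and obey the same pole bounds. Subtract them, divide by $\hbar$, and repeat. ∎

## 4. Deautonomization

### 4.1. Partition function and self-duality

Each primitive covector $\rho$ defines two valuations on $\operatorname{Frac}R$, by $e_me'_{m'}\mapsto\rho(m)$ and by $e_me'_{m'}\mapsto\rho(m')$.

**Definition 4.1.** An element $Z=\mathcal Z\omega\in I$ is *admissible* if

1. for every $\rho$, both valuations of $\mathcal Z$ are at least $-h_\rho$;
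2. $Z$ belongs to the module $\tilde I$ of each of the $n$ mutated charts.

**Theorem 4.2.** *For generic parameters satisfying (3.1), the admissible elements form a one-dimensional space. This space is the same for all charts. It is preserved by the exchange $(\lambda,\mu,q_1)\leftrightarrow(\lambda',\mu',q_2)$. Under (3.4), a suitably normalized $\mathcal Z$ has limit $f(\lambda,\mu)-f(\lambda',\mu')$.*

*Proof.* The exchange multiplies $u,v$ by $-1$. It is compatible with Lemma 3.1, because $r_2(\mu\xi+\lambda'\eta)=r_1(\mu'\xi+\lambda\eta)$. So it preserves admissibility.

The conditions are linear, so we may work over $\mathbb C((\hbar))$. Condition 1 bounds the poles along $D\times Y$ and $Y\times D$. Condition 2 gives regularity along $E_i\times Y$ and $Y\times E_i$. By Proposition 3.3(c), applied in each chart, the admissible elements are exactly the global sections of $\mathcal I(F\boxtimes F)$, up to powers of $\hbar$. This description does not depend on the chart.

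Since $H^0(\mathcal O(F))=\langle1,f\rangle$, the only section of $I_\Delta(F\boxtimes F)$ up to scale is $f-f'$. It remains to show that this section lifts. Put $\mathcal N=\mathcal I(F\boxtimes0)$.

**Step 1: restriction to the boundary.** The divisor $F-D$ is the relative canonical divisor of $b$. So $\mathcal O(F-D)$ has no higher cohomology, and its unique section does not vanish on $Y^\circ$. Therefore $I_\Delta((F-D)\boxtimes0)$ has no cohomology on $Y\times V$ for affine $V\subset Y^\circ$. By (D1), the restriction map
$$H^0(Y\times V,\mathcal N)\to H^0(D\times V,\mathcal N|_{D\times V})$$
is bijective. The same holds modulo any power of $\hbar$.

**Step 2: monodromy.** Take $V=\mathbb T$. Over $D\times\mathbb T$, the sheaf $\mathcal I$ is generated by $\omega$ where $\lambda\in\{0,\infty\}$, and by $\bar\omega$ where $\mu\in\{0,\infty\}$. On the four overlaps, (3.3) becomes $\omega=\theta\bar\omega$, where:

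| $(\lambda,\mu)$ | $(\infty,0)$ | $(\infty,\infty)$ | $(0,\infty)$ | $(0,0)$ |
|---|---|---|---|---|
| $\theta$ | $1$ | $q_1^{-1}$ | $1$ | $q_2^{-1}$ |

Next consider $\mathcal A(F)$ along a component $D_\rho$. If $\rho$ is not normal to a side of $N$, it is generated by a vertex monomial. Otherwise choose coordinates in which the side has direction $(1,0)$ and starts at $(s,-h)$. A generator is then
$$\lambda^s\Big(\prod_i(1+c_i\lambda/r_1)\cdot\mu^{-1}\Big)^h,$$
with the product over that side. In the basis $e_m$, the ratio of its last coefficient to its first is $\prod_i c_i^h$.

Go around $N$ counterclockwise, matching these generators at the nodes. The coefficient is multiplied by $\prod_{i=1}^n c_i^{h_i}$ along the sides, and by $q_1^{-1}q_2^{-1}$ at the changes of frame. By (3.1) the total factor is $1$. So $\mathcal N|_{D\times\mathbb T}$ has a nowhere vanishing section.

By Step 1 it extends to a section $Z$ over $Y\times\mathbb T$, with limit $f-f'$ after scaling. For affine $V\subset\mathbb T$, every section over $Y\times V$ is $gZ$ with $g\in\mathcal A(q_2,c)(V)$. At a node $x$ of $D$ belonging to the vertex $m$, the value of $Z$ is a *constant* multiple of $e_m\omega$. This property characterizes $Z$ up to a scalar.

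**Step 3: mutations.** The property just stated is unaffected by $SL(2,\mathbb Z)$. Indeed, the binomials that relate the different $\omega$ become monomials at $x$, and these cancel up to a constant. For the mutation (2.1), choose $x$ with $\lambda(x)=0$. Then neither $\omega$ nor $e_m$ changes at $x$. So the sections $Z$ built in the two charts are proportional. In particular, $Z$ is regular along each $Y\times E_k$.

**Step 4: components of multiplicity one.** Let $D_j$ be such a component. Choose coordinates in which $\mu'$ is its equation and $\lambda'$ is a coordinate on it. Let $V$ be a small affine neighborhood of its generic point.

The section $\mu'(f-f')$ lifts to a section $\sigma$ of $\mathcal N$ over $Y\times V$. To see this, note that the obstructions lie in
$$H^1(Y\times V,I_\Delta(F\boxtimes0))=H^1(Y,\mathcal O(F))\otimes\mathcal O(V).$$
This module is torsion-free, and the obstructions vanish over $V\cap\mathbb T$ by Step 2. Write $\sigma=gZ$. Evaluation at a node $x$ shows that $g$ is regular on $V$, with limit $\mu'$.

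Now restrict $\sigma$ to $D\times(D_j\cap V)$. By Proposition 3.3(b), near the diagonal the restricted sheaf is the sum of a free module generated by $\xi$ and a module supported on the diagonal, generated by $\eta$. Its quotient by the second summand deforms $\mathcal O(-\Delta)$, which has no sections. So $\sigma$ vanishes on $D\times(D_j\cap V)$ off the diagonal.

In particular, $g$ is $\mu'$ times a unit. Hence $Z$ has a simple pole along $Y\times D_j$. We also obtain the following. If $t,t'$ are local equations of components $D_i,D_j$ of multiplicity one, then
$$tt'Z\in t\mathcal I+t'\mathcal I\quad\text{at the generic point of }D_i\times D_j.\tag{4.1}$$

**Step 5: the remaining components.** These are contracted by $b$ to nodes. Take a small affine open set $O\subset(\mathbb T\times Y_0)\setminus\Delta$ containing the generic point of $\mathbb T\times\{\text{node}\}$. On its preimage, $\mathcal I(F\boxtimes F)$ deforms a trivial line bundle with $H^1=0$. So every regular function on $O$ lifts to a section. The contracted locus has codimension two in $O$, and Hartogs' theorem extends $Z$ across it order by order. Thus $Z$ is a global section of $\mathcal I(F\boxtimes F)$. ∎

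### 4.2. Translations

Write $Z=Z_1\xi+Z_2\eta$. The system (1.2) is the module
$$M(c\,|\,\lambda,\mu;\lambda',\mu')=I/RZ.$$
A gauge transformation of the system is an isomorphism of modules.

Let $T\in P$, and represent $\beta(T)$ by $\ell\in\mathbb Z^n$. Put
$$c^+=cq_1^{\ell},\qquad c^-=cq_2^{-\ell}.$$
By Lemma 2.1(b) and (3.1), the loop $T$, ended by a suitable rescaling, takes $c^-$ to $c^+$. Let $(\tilde\lambda',\tilde\mu')$ be the result of applying this loop to $(\lambda',\mu')$. This is a step of the quantum Painlevé equation. For $q_2=1$ it is the usual Painlevé step with $q=q_1$.

**Theorem 4.3.** *For generic parameters there is an isomorphism of $A(q_1)\otimes\mathbb K_2$-modules*
$$\mathbb K_2\otimes_{A(q_2)} M(c\,|\,\lambda,\mu;\lambda',\mu')\ \cong\ \mathbb K_2\otimes_{\tilde A(q_2)} M(c^+|\,\lambda,\mu;\tilde\lambda',\tilde\mu').$$
*Here $\tilde A(q_2)\subset\mathbb K_2$ is the quantum torus generated by $\tilde\lambda',\tilde\mu'$.*

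*Proof.* Call the two modules $M$ and $\tilde M$. It suffices to work over $\mathbb C((\hbar))$. Indeed, an isomorphism and its inverse amount to finitely many equations and inequations, so the Nullstellensatz then gives a solution over the algebraic closure of the parameter field.

Let $X_0=\{f=f'\}\subset Y_0\times Y_0$. This is an anticanonical threefold with isolated singularities. Let $M_0\subset\mathcal O_{X_0}$ be the ideal of the diagonal. We work on
$$\Omega=(Y\times Y^\circ)\cup(Y^\circ\times Y),$$
which is proper and birational over $Y_0\times Y_0$ minus finitely many points. On $\Omega$ the sheaf
$$\mathcal M=\mathcal I/\mathcal R(-F\boxtimes-F)Z$$
deforms the pullback of $M_0$. Denote its support by $X$.

**Step 1: rigidity.** Let $J$ be the ideal of the diagonal in $Y_0\times Y_0$, so that $M_0=J/\mathcal O(-X_0)$. Sections of $\mathcal O_{X_0}(X_0)$ come from $\mathbb P^1$, so no nonzero one vanishes on the diagonal. Hence $\operatorname{Ext}^1(M_0,M_0)$ embeds in $\operatorname{Ext}^1(J,M_0)$. In the long exact sequence, this group lies between
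$$\operatorname{Ext}^1(J,J)\subset H^0(T_{Y_0})\qquad\text{and}\qquad\operatorname{Ext}^2(J,\mathcal O(-X_0))=H^2(J)^*=0.$$
A vector field on $Y_0$ is vertical, because the $j$-invariant is not constant. It is also tangent to a section, which is a negative curve. So it vanishes, and $\operatorname{Ext}^1(M_0,M_0)=0$.

The sheaf $M_0$ has depth three, so removing finitely many points does not change this group. Pulling back to $\Omega$ does not change it either, by the projection formula. The same conclusions hold for $\tilde M_0=(1\times T)^*M_0$.

**Step 2: the limit.** The sheaf $\tilde M_0$ is the ideal of the graph $\{z=Tz'\}$ in $X_0$. Put $\Theta=b^*\sum\ell_i\,b(E_i)$. On the square of the generic fiber, the see-saw principle gives $\tilde M_0\cong M_0(-\Theta\boxtimes\Theta)$. All finite fibers are irreducible. Therefore, on $\Omega$,
$$\tilde M_0\cong M_0(-\Theta\boxtimes\Theta)(S),\qquad S=\sum n_{ij}\,D_i\times D_j,\tag{4.2}$$
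where $D_i,D_j$ run over the components of $D_0$.

**Step 3: quantization of (4.2).** First we define the twist by $S$. At the generic point of $D_i\times D_j$, let $\sigma$ generate $\mathcal I$. By (4.1),
$$tt'Z=(yt+y't')\sigma.$$
Here $y,y'$ are units, as one sees from the limit $tt'(f-f')$. So $t\mathcal M=t'\mathcal M$ at this point. By (D2), the equality holds along all of $(D_i\times D_j)\cap(Y^\circ\times Y^\circ)$.

Near $Y\times(D_j\cap Y^\circ)$, twist the first factor by $b^*\sum_in_{ij}D_i$. Near $(D_i\cap Y^\circ)\times Y$, twist the second factor by $b^*\sum_jn_{ij}D_j$. These twists agree on overlaps, so they define $\mathcal M(S)$.

By (3.5), $\mathcal M(-\Theta\boxtimes\Theta)(S)$ is a module over
$$\mathcal A(q_1,c^+)\boxtimes\mathcal A(q_2,c^-).$$
Let $\tilde{\mathcal M}$ be the pullback under $1\times T$ of the sheaf $\mathcal M$ with parameters $c^+$. By Lemma 3.2 it is a module over the same algebra. By (4.2), both sheaves deform $\tilde M_0$. Step 1 and (D3) now give
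$$\tilde{\mathcal M}\cong\mathcal M(-\Theta\boxtimes\Theta)(S).\tag{4.3}$$

**Step 4: the isomorphism is algebraic.** Twists do not change the stalk at the generic point of $X$. So (4.3) identifies the generic stalks of $\mathcal M$ and $\tilde{\mathcal M}$.

The module $M_\Lambda$ embeds in this stalk. Indeed, the limit of $\mathcal M$ is torsion-free on $X$, so an element of $I_\Lambda$ that vanishes in the stalk equals $yZ$ with $y\in\mathcal R(\mathbb T\times\mathbb T)$. Since $Z$ generates $\mathcal I(F\boxtimes F)$ along the toric divisors, $y$ has poles of finite order. Hence $y$ is a Laurent polynomial. The same argument applies to $\tilde M_\Lambda$.

Let $B\subset\mathbb K_2$ be the Ore localization of $A(q_2)_\Lambda$ at the elements with nonzero limit. It is the same for all charts, and $B[\hbar^{-1}]=\mathbb K_2$. It remains to prove that $BM_\Lambda=B\tilde M_\Lambda$ inside the stalk.

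A generator $\tilde\xi$ of $\tilde M_\Lambda$ is a global section of a twist of $\tilde{\mathcal M}$. By (4.3), it is a section of $(\mathcal A(\Theta_1)\boxtimes\mathcal L)\otimes\mathcal M$ for some $\Theta_1$. Here $\mathcal L$ is a locally principal right module with finitely many local generators $g_k\in B^\times$. By the Ore condition, there is $g\in B^\times$ such that all $gg_k$ are Laurent polynomials. Then $g\tilde\xi$ is a section of $\mathcal M(\Theta_2\boxtimes\Theta_2)$ for any sufficiently large $\Theta_2$ supported on $Y\setminus\mathbb T$.

The complement of an affine open set in a smooth projective surface supports an effective ample divisor [Goo69]. So we can take $\Theta_2$ to be the pullback of an ample divisor on $Y_0$. Kodaira vanishing on $Y_0\times Y_0$ then gives
$$H^1\big(\Omega,\mathcal O((\Theta_2-F)\boxtimes(\Theta_2-F))\big)=0.$$
By (D1), $g\tilde\xi$ lifts to a section of $\mathcal I(\Theta_2\boxtimes\Theta_2)$ on $\Omega$. By Proposition 3.3(c), this lift lies in $I_\Lambda$.

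Thus $\tilde\xi\in BM_\Lambda$, and likewise $\tilde\eta\in BM_\Lambda$. The opposite inclusion follows by exchanging the roles of the two modules. ∎

### 4.3. Elliptic Weyl group

Let $\widehat W=W^{\rm ae}\ltimes P$, and denote the elements of the added copy of $P$ by $t_T$. The elements $t_T$ and $Tt_T^{-1}$ form two commuting copies of $P$. For $W^{\rm ae}=W\ltimes P$, this is the elliptic Weyl group $W\ltimes(P\oplus P)$.

We regard $\mathbb K_1,\mathbb K_2$ as families over the generic classes $\alpha$ satisfying (3.1). Charts related by a simultaneous rescaling are identified.

**Theorem 4.4.** *The group $\widehat W$ acts on the parameters $\alpha$. It acts on $\mathbb K_1\otimes\mathbb K_2$ up to conjugation by elements $g_1\otimes g_2$. This action preserves the isomorphism class of the nonzero module $(\mathbb K_1\otimes\mathbb K_2)\otimes_RM$. It is given as follows.*

- *$W^{\rm ae}$ acts by simultaneous quantum mutations.*
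- *$t_T$ sends $\alpha$ to $\alpha+\beta(T)\log q_1$, fixes $\lambda,\mu$, and acts on $\lambda',\mu'$ by the loop $T$.*
- *$Tt_T^{-1}$ sends $\alpha$ to $\alpha+\beta(T)\log q_2$, fixes $\lambda',\mu'$, and acts on $\lambda,\mu$ by the loop $T$.*

*At $q_1=q_2=1$ these formulas become the action of [BGMS24, Th. 4.17].*

*Proof.* If a sequence of mutations is trivial on commuting cluster variables, then the corresponding product of quantum dilogarithms equals $1$ [FG09, KN11]. The sequence is then trivial on $\mathbb K_j$. Hence $W^{\rm ae}$ acts on each family $\mathbb K_j$.

For $\beta=[\ell]$ of degree zero, let $s_j^\beta$ replace $c$ by $cq_j^\ell$ and fix the generators of $\mathbb K_j$. A different choice of $\ell$ changes this map by conjugation by a monomial. Replacing $c_k$ by $qc_k$ in (2.1) conjugates $(\tilde\lambda,\tilde\mu)$ by $1+rc_k\lambda$. Therefore, up to conjugation,
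$$g\,s_j^\beta\,g^{-1}=s_j^{g\beta}\qquad(g\in W^{\rm ae}).$$
By Lemma 2.1(b), the rule $t_T\mapsto s_j^{\beta(T)}$ thus defines an action of $\widehat W$ on the family $\mathbb K_j$.

Use this action on $\mathbb K_1$. On $\mathbb K_2$, compose it with the automorphism of $\widehat W$ that fixes $W^{\rm ae}$ and sends $t_T$ to $Tt_T^{-1}$. The two actions move $\alpha$ in the same way, because
$$\beta\,(\log q_1+\log q_2)-\beta\log q_2=\beta\log q_1.$$
So they combine into an action on $\mathbb K_1\otimes\mathbb K_2$, given by the stated formulas.

The module is preserved by $W^{\rm ae}$ by Theorem 4.2, and by $t_T$ by Theorem 4.3. It is nonzero because it contains $M$, by the embedding in Step 4 of the last proof. ∎

**Remark.** In [BGMS24, Remark 4.19] it is suggested that deautonomization might produce the central extension of the elliptic Weyl group. On isomorphism classes of the system no extension appears: the two lattices commute up to gauge. An extension is visible on the twists, since a translation moves a divisor class orthogonal to the boundary by a multiple of $F$. Twisting by $F$, however, is trivial on $U$.

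**Remark.** Definition 4.1 determines $Z$ by linear conditions, and we give no closed formula for $E_7^{(1)}$ and $E_8^{(1)}$. We also do not prove the converse of Theorem 4.3, that a gauge equivalence forces the Painlevé step.

## 5. Example: $E_1^{(1)}/A_7^{(1)'}$

Let $N$ have vertices $(1,0),(0,1),(-1,0),(0,-1)$. Attach $c_1,\dots,c_4$ to the sides in this order, starting from the side between $(1,0)$ and $(0,1)$. Then
$$Z=\Big(1-\frac{c_1c_2}{r_1r_2\,\lambda\lambda'}\Big)\xi+\frac{c_1}{r_1r_2}\Big(1-\frac{c_2c_3}{r_1r_2\,\mu\mu'}\Big)\eta .$$
To check this, substitute $\xi=u\omega$ and $\eta=v\bar\omega$, and use the table in the proof of Theorem 4.2. The leading terms of $\mathcal Z$ on the four sides are
$$r_1(\lambda+c_1\mu),\qquad \frac{c_1}{r_1}(\mu+c_2\lambda^{-1}),\qquad \frac{c_1c_2}{r_1}(\lambda^{-1}+c_3\mu^{-1}),\qquad \frac{c_1c_2c_3}{r_1q_2}\,\mu^{-1}+r_1\lambda .$$
The last one is proportional to $\mu^{-1}+c_4\lambda$ exactly when $c_1c_2c_3c_4=q_1q_2$, which is condition (3.1). So $Z$ has the boundary values found in Step 2 of that proof, and by Step 1 these determine it.

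The self-duality is visible in the formula. The limit is (1.1) with
$$f=\lambda+c_1\mu+c_1c_2\lambda^{-1}+c_1c_2c_3\mu^{-1}.$$

## References

[A+23] H. Awata, K. Hasegawa, H. Kanno, R. Ohkawa, S. Shakirov, J. Shiraishi, Y. Yamada. Non-stationary difference equation and affine Laumon space: quantization of discrete Painlevé equation. *SIGMA* 19 (2023).

[BGM18] M. Bershtein, P. Gavrylenko, A. Marshakov. Cluster integrable systems, $q$-Painlevé equations and their quantization. arXiv:1711.02063.

[BGMS24] M. Bershtein, P. Gavrylenko, A. Marshakov, M. Semenyakin. Cluster reductions, mutations, and $q$-Painlevé equations. arXiv:2411.00325.

[BRT13] Yu. Berest, A. Ramadoss, X. Tang. The Picard group of a noncommutative algebraic torus. *J. Noncommut. Geom.* 7 (2013).

[FG09] V. Fock, A. Goncharov. The quantum dilogarithm and representations of quantum cluster varieties. *Invent. Math.* 175 (2009).

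[GHK15] M. Gross, P. Hacking, S. Keel. Birational geometry of cluster algebras. arXiv:1309.2573.

[Goo69] J. E. Goodman. Affine open subsets of algebraic varieties and ample divisors. *Ann. of Math.* 89 (1969).

[Has12] K. Hasegawa. Quantizing the discrete Painlevé VI equation: the Lax formalism. arXiv:1210.0915.

[KN11] R. Kashaev, T. Nakanishi. Classical and quantum dilogarithm identities. *SIGMA* 7 (2011).

[Kon11] M. Kontsevich. Noncommutative identities. arXiv:1109.2469.

[KS12] M. Kashiwara, P. Schapira. Deformation quantization modules. *Astérisque* 345 (2012).

[Miz24] Y. Mizuno. $q$-Painlevé equations on cluster Poisson varieties via toric geometry. arXiv:2008.11219.

[MY21] S. Moriyama, Y. Yamada. Quantum representation of affine Weyl groups and associated quantum curves. arXiv:2104.06661.

[Nob26] T. Nobukawa. A $3\times3$ linear $q$-difference system with $E_8^{(1)}$-symmetry. arXiv:2601.06070.

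[NY12] H. Nagoya, Y. Yamada. Symmetries of quantum Lax equations for the Painlevé equations. arXiv:1206.5963.

[Rai16] E. M. Rains. The noncommutative geometry of elliptic difference equations. arXiv:1607.08876.

[Rai19] E. M. Rains. The birational geometry of noncommutative surfaces. arXiv:1907.11301.

[Yam10] Y. Yamada. Lax formalism for $q$-Painlevé equations with affine Weyl group symmetry of type $E_n^{(1)}$. arXiv:1004.1687.
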